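\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A contraction theorem for mean field planning\\ with logarithmic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mean field planning problem with logarithmic coupling, a population is steered between two prescribed distributions and pays for congestion through its entropy. We prove that Caffarelli's contraction theorem extends to this problem. If the source is $\beta$-log-smooth and the target is $\alpha$-strongly log-concave, then the Hessian of the value function is bounded below by that of the Gaussian solution, and the optimal flow is $\sqrt{\beta/\alpha}$-Lipschitz. The bounds are sharp. They hold in every dimension and for every viscosity, including zero. For arbitrary log-concave marginals, such as uniform measures on convex bodies, we obtain the optimal estimate $-I/t\preceq\nabla^2u_t\preceq I/(T-t)$.
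\end{abstract}

\section{Introduction}

Dimension-free regularity in optimal transport begins with a theorem of Caffarelli~\cite{Caf00}.

\begin{theorem}[Caffarelli]\label{thm:caf}
If $P=e^{-V}$ and $Q=e^{-W}$ are probability densities on $\R^d$ with $\nabla^2V\preceq\beta I$ and $\nabla^2W\succeq\alpha I$, where $\alpha,\beta>0$, then the quadratic optimal transport map from $P$ to $Q$ has Lipschitz constant at most $\sqrt{\beta/\alpha}$.
\end{theorem}

This map is the flow of the velocity field that carries $P$ to $Q$ with least kinetic energy. If the moving mass also pays for congestion, one arrives at the \emph{planning problem} of mean field games~\cite{LL07,Lions}. When the price of congestion is the entropy, the optimality conditions on $(0,T)\times\R^d$ are
\begin{equation}\label{eq:mfg}
\begin{aligned}
-\partial_tu-\nu\Delta u+\tfrac12|\nabla u|^2&=\lambda\log m+\tfrac{\omega^2}{2}|x|^2,\\
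\partial_tm-\nu\Delta m-\dv(m\nabla u)&=0,\qquad m_0=P,\quad m_T=Q.
\end{aligned}
\end{equation}
Here $m$ is the density of the population and $u$ is the value function of an agent. The parameters are the congestion strength $\lambda>0$, the viscosity $\nu\ge0$, and an optional confinement $\omega\ge0$.

The coupling $\log m$ is \emph{local}, and this is the main obstacle to regularity. The usual semiconcavity estimate for $u$ requires a bound on $\nabla^2\log m$, whose evolution involves higher derivatives of $u$. Weak solutions of planning problems with local couplings are constructed in~\cite{Por14,OPS19,GMST19}. For $\nu=0$, Lions~\cite{Lions} rewrote the system as an elliptic equation in space and time. This approach gives smooth solutions for smooth positive data on compact domains, and for Gaussian-like data on $\R^d$~\cite{Mun22,Por23,BP24}. For viscous games with logarithmic coupling, see~\cite{GP15}. Cardaliaguet, Mu\~noz and Porretta~\cite{CMP24} point out that much less is known for compactly supported marginals. They study that case for $d=1$ and $\nu=0$, bounding the derivative of the flow for power couplings, and constructing classical solutions on $\R$ for the logarithmic coupling when the marginals are even and unimodal. Shenfeld~\cite{She23} proves matrix inequalities along such flows, for quantities that are integrated in space.

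These works leave open whether Theorem~\ref{thm:caf} has a counterpart when $\lambda>0$. \emph{Can $\nabla^2u$ be bounded pointwise in terms of the curvature of the marginals, with no dependence on the dimension and no blow-up as $\nu\searrow0$?} We know of no such estimate for a local coupling. The question has practical content, since games with an entropy cost are solved numerically in high dimension~\cite{Rut20}, and $\nabla^2u$ determines the Lipschitz constant of the feedback that has to be learned.

In this paper we answer it, with sharp constants. Under the hypotheses of Theorem~\ref{thm:caf}, the solution of~\eqref{eq:mfg} with Gaussian marginals has the smallest possible Hessian at every time (Theorem~\ref{thm:main}). As a result, the optimal flow from $P$ to $Q$ is $\sqrt{\beta/\alpha}$-Lipschitz whatever the values of $\lambda$, $\nu$, $\omega$ and $T$. We also obtain a dimension-free turnpike estimate for $\nabla^2u$.

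The case $\lambda=\omega=0$, $\nu>0$ is the Schr\"odinger problem, where such bounds are known. Fathi, Gozlan and Prod'homme~\cite{FGP20} showed that log-convexity of one Schr\"odinger potential and log-concavity of the other sustain each other through the marginal constraints. Chewi and Pooladian~\cite{CP23} closed a loop of opposite Hessian bounds on the two potentials and obtained the sharp constants; see~\cite{Con24,GS25} for extensions. We use this technique of paired opposite bounds, followed by the limit $\nu\searrow0$. For $\lambda>0$ the two potentials interact at every time, with strength $\lambda/(2\nu)$, and this strength diverges in the limit. The new observation is that, once the Gaussian solution is subtracted, the interaction merely \emph{averages} two convex functions, so its strength is irrelevant. The use of a forward and a backward potential for quadratic mean field games is classical~\cite{Gue12}, and Gaussian solutions for logarithmic couplings appear in~\cite{Gue09}.

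In Section~\ref{sec:logconcave} we remove the quantitative curvature assumptions. For $\omega=0$ and any two log-concave marginals, we show that $-I/t\preceq\nabla^2u_t\preceq I/(T-t)$. These are the bounds satisfied along Wasserstein geodesics, and they survive both congestion and viscosity with no loss.

\section{Background}

\subsection{Assumptions}

For a density $\mu$, write $\cH(\mu)=\int\mu\log\mu$ and $\cI(\mu)=\int|\nabla\log\mu|^2\dd\mu$, with $\cI(\mu)=\infty$ unless $\mu\in W^{1,1}_{\rm loc}$. Terms carrying a factor $\nu$ are omitted when $\nu=0$.

\begin{assumption}
Throughout, $T>0$, $\lambda>0$, $\nu\ge0$ and $\omega\ge0$. The marginals $P=e^{-V}$ and $Q=e^{-W}$ are probability densities with finite second moment and finite entropy.
\end{assumption}

No smoothness is assumed. The notation $\nabla^2\phi\succeq AI$ means that $\phi-\frac A2|\cdot|^2$ is a proper lower semicontinuous convex function, and $\nabla^2\phi\preceq BI$ means $\nabla^2(-\phi)\succeq-BI$. A function satisfying both bounds is finite and of class $C^{1,1}$ on $\R^d$. A subscript $t$ denotes evaluation at time $t$.

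We write $P_j\to P$ if $W_2(P_j,P)\to0$ and $\cH(P_j)\to\cH(P)$. We use two sources of such sequences.
\begin{enumerate}
\item[(i)] The heat flow satisfies $e^{\delta\Delta}P\to P$ as $\delta\searrow0$. Indeed, convolution decreases $\cH$, and $\cH$ is lower semicontinuous in $W_2$.
\item[(ii)] Suppose that $\rho_j$ converges to $P$ almost everywhere and $0\le\rho_j\le\rho$, where $\int\rho\,(1+|x|^2+\log^+\rho)<\infty$. Then $\rho_j/\int\rho_j\to P$. This is dominated convergence, since $\rho_j|\log\rho_j|\le\rho\log^+\rho+\rho|x|^2+e^{-|x|^2}$.
\end{enumerate}

\subsection{The planning problem}

A pair $(m,v)$ is \emph{admissible} if $(m_t)_{t\in[0,T]}$ is a weakly continuous curve of probability measures from $P$ to $Q$, the field $v$ lies in $L^2(\dd m_t\dd t)$, and $\partial_tm+\dv(mv)=0$. The planning problem is to minimize
\begin{equation}\label{eq:action}
\cA_\nu(m,v)=\int_0^T\Bigl\{\frac12\int\bigl(|v_t|^2+\omega^2|x|^2\bigr)\dd m_t+\frac{\nu^2}{2}\,\cI(m_t)+\lambda\,\cH(m_t)\Bigr\}\dd t
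\end{equation}
over admissible pairs. For $\nu>0$ this is the time-symmetric form of the control problem, as in~\cite{GLR17}. The drift $b=v+\nu\nabla\log m$ solves $\partial_tm+\dv(mb)=\nu\Delta m$, and its energy $\frac12\iint|b|^2\dd m_t\dd t$ differs from the sum of the kinetic and Fisher terms in~\eqref{eq:action} by the constant $\nu(\cH(Q)-\cH(P))$.

Let $(m,v)$ be the minimizer. A \emph{value function} $u_t$ and a \emph{backward value function} $\hat u_t$ are functions which are differentiable $m_t$-almost everywhere and satisfy
\begin{equation}\label{eq:value}
\nabla u_t=-v_t-\nu\nabla\log m_t,\qquad \nabla\hat u_t=v_t-\nu\nabla\log m_t\qquad m_t\text{-a.e.}
\end{equation}
Thus $-\nabla u$ is the optimal feedback and $v=\frac12\nabla(\hat u-u)$. Reversing time exchanges $P$ with $Q$, and $u$ with $\hat u$.

The next lemma says that Hessian bounds survive approximation of the data. It is proved in Appendix~\ref{app:stability}.

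\begin{lemma}[Stability]\label{lem:stability}
The action~\eqref{eq:action} has a unique minimizer. Moreover, let $P_j\to P$, $Q_j\to Q$ and $\nu_j\to\nu$. Suppose that, for almost every $t$, the $j$th problem has a value function with
\[
A_j(t)\,I\preceq\nabla^2u^j_t\preceq B_j(t)\,I,
\]
where $A_j(t)\to A(t)\in\R$ and $B_j(t)\to B(t)\in\R\cup\{\infty\}$, an infinite upper bound being void. Then, for almost every $t$, the limit problem has a value function with $A(t)I\preceq\nabla^2u_t\preceq B(t)I$. The same statement holds for $-\hat u$ in place of $u$.
\end{lemma}

\subsection{Gaussian solutions}

The \emph{profile} from $r_0>0$ to $r_T>0$ is the positive solution of
\begin{equation}\label{eq:profile}
-r''+\omega^2r=\frac{\lambda}{r}+\frac{\nu^2}{r^3},\qquad r(0)=r_0,\quad r(T)=r_T.
\end{equation}
We will see that $m_t=\mathcal N(0,r(t)^2I)$ solves the planning problem between its endpoints, and that its two value functions have Hessians $a_r(t)I$ and $\hat a_r(t)I$, where
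\[
a_r:=\frac{\nu}{r^2}-\frac{r'}{r},\qquad \hat a_r:=\frac{\nu}{r^2}+\frac{r'}{r}.
\]
Differentiating and using~\eqref{eq:profile} gives the Riccati equations
\begin{equation}\label{eq:riccati}
-a_r'+a_r^2=\hat a_r'+\hat a_r^2=\frac{r''}{r}+\frac{\nu^2}{r^4}=\omega^2-\frac{\lambda}{r^2}.
\end{equation}
Put $\sh(t)=\sinh(\omega t)/\omega$ and $\kappa(t)=\omega\coth(\omega t)$. For $\omega=0$, these mean $\sh(t)=t$ and $\kappa(t)=1/t$. The following elementary facts are checked in Appendix~\ref{app:gaussian}.

\begin{lemma}\label{lem:profile}
The profile exists, is unique, and depends continuously in $C^1[0,T]$ on $\nu\ge0$. For $0<t<T$,
\[
r(t)\ge\frac{\sh(T-t)\,r_0+\sh(t)\,r_T}{\sh(T)},\qquad -\kappa(T-t)\le\frac{r'(t)}{r(t)}\le\kappa(t).
\]
\end{lemma}

\subsection{Propagation of convexity}

Let $\cL=\Delta-y\cdot\nabla$ be the Ornstein--Uhlenbeck operator. Fix a smooth function $k:[0,T]\to(0,\infty)$, a constant $c>0$ and a sign $\sigma\in\{-1,1\}$. We consider
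\begin{equation}\label{eq:hj}
-\partial_t\phi=k(t)\,\bigl(\cL\phi+\sigma|\nabla\phi|^2\bigr)+c\,(F-\phi),\qquad \phi_T=G.
\end{equation}
What matters for us is that convexity is preserved for \emph{both} signs. The proof is a stochastic control argument in the manner of Borell~\cite{Bor00}. Write $k_0=\min k$, $\theta=c/(c+k_0)$ and $\eta_t=e^{-(c+k_0)(T-t)}$.

\begin{lemma}\label{lem:hj}
Fix $R>0$. Let $G$ be $R$-Lipschitz, and let $F$ be locally H\"older continuous on $[0,T]\times\R^d$ with every $F_t$ being $R$-Lipschitz. Then~\eqref{eq:hj} has a solution $\phi$, continuous on $[0,T]\times\R^d$ and $C^{1,2}$ for $t<T$, with the following properties.
\begin{enumerate}
\item If $G$ and all $F_t$ are convex, then all $\phi_t$ are convex.
\item $\Lip\phi_t\le\eta_t\Lip G+(1-\eta_t)\,\theta\,\sup_s\Lip F_s$.
\item The map $(F,G)\mapsto\phi$ is continuous for locally uniform convergence.
\item $|\phi_t(y)-\phi_s(y)|\le N\,(1+|y|)\,|t-s|^{1/2}$, where $N$ depends only on $d,T,k,c,R$ and on bounds for $|G(0)|$ and $\sup_t|F_t(0)|$.
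\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion. For a progressively measurable control $z$ with $|z|\le R$, let $Y$ solve
\[
\dd Y_s=k(s)\,(2z_s-Y_s)\dd s+\sqrt{2k(s)}\dd B_s,\qquad Y_t=y.
\]
Define $\phi$ by
\begin{equation}\label{eq:control}
\sigma\phi_t(y)=\sup_z\;\E\Bigl[\int_t^Te^{-c(s-t)}\bigl(\sigma c\,F_s(Y_s)-k(s)|z_s|^2\bigr)\dd s+\sigma e^{-c(T-t)}G(Y_T)\Bigr].
\end{equation}
The process $Y$ is an affine function of $(y,z)$. Suppose that the data are convex. If $\sigma=1$, then $\phi_t$ is a supremum of convex functions of $y$. If $\sigma=-1$, it is the infimum, over a convex set of controls, of a jointly convex function of $(y,z)$. In both cases it is convex.

Two solutions driven by the same control satisfy $|Y_s-Y'_s|\le e^{-k_0(s-t)}|y-y'|$, which gives item~2. For item~3, note that locally uniform convergence of $R$-Lipschitz functions implies uniform convergence with the weight $(1+|y|^2)^{-1}$, and that $\E|Y_s|^2\le C(1+|y|^2)$ uniformly in $z$. The fact that $\phi$ solves~\eqref{eq:hj}, and item~4, are standard; see Appendix~\ref{app:hj}.
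\end{proof}

\section{Main theorem}

Our main result compares the value functions with those of a Gaussian solution.

\begin{theorem}\label{thm:main}
Suppose that $\nabla^2V\preceq\beta_VI$ and $\nabla^2W\succeq\alpha_WI$, where $\beta_V,\alpha_W>0$. Let $r$ be the profile from $\beta_V^{-1/2}$ to $\alpha_W^{-1/2}$.
\begin{enumerate}
\item For almost every $t$, there are value functions satisfying
\begin{equation}\label{eq:main}
\nabla^2u_t\succeq\Bigl(\frac{\nu}{r(t)^2}-\frac{r'(t)}{r(t)}\Bigr)I,\qquad
\nabla^2\hat u_t\preceq\Bigl(\frac{\nu}{r(t)^2}+\frac{r'(t)}{r(t)}\Bigr)I.
\end{equation}
\item Suppose in addition that $\nabla^2V\succeq\alpha_VI$ and $\nabla^2W\preceq\beta_WI$, where $\alpha_V,\beta_W>0$. Let $\tilde r$ be the profile from $\alpha_V^{-1/2}$ to $\beta_W^{-1/2}$. Then, for almost every $t$, there are value functions satisfying
\[
a_r(t)\,I\preceq\nabla^2u_t\preceq a_{\tilde r}(t)\,I,\qquad
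\hat a_{\tilde r}(t)\,I\preceq\nabla^2\hat u_t\preceq\hat a_r(t)\,I.
\]
\end{enumerate}
\end{theorem}

For isotropic Gaussian marginals we may take $\tilde r=r$, so all of these bounds are attained. We first treat a dense class of data, for which we construct a classical solution.

\begin{proposition}\label{prop:regular}
Let $\nu>0$ and
\[
V(x)=\tfrac{\beta_V}{2}|x|^2-f\bigl(\sqrt{\beta_V}\,x\bigr),\qquad W(x)=\tfrac{\alpha_W}{2}|x|^2+g\bigl(\sqrt{\alpha_W}\,x\bigr),
\]
where $f$ and $g$ are convex and Lipschitz. Then the minimizer has a positive density $m$, and it has value functions $u,\hat u\in C^{1,2}((0,T)\times\R^d)$ which satisfy~\eqref{eq:main} everywhere. Moreover, $(u,m)$ is a classical solution of~\eqref{eq:mfg}.
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a continuous function of $t\in[0,T]$ alone.

\medskip
\noindent\textbf{Reduction to a cooperative system.} Put $y=x/r(t)$, $k=\nu/r^2$ and $c=\lambda/(2\nu)$. We look for value functions of the form
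\begin{equation}\label{eq:ansatz}
u=\tfrac12a_r|x|^2+2\nu\,p(t,y),\qquad \hat u=\tfrac12\hat a_r|x|^2-2\nu\,q(t,y).
\end{equation}
The bounds~\eqref{eq:main} then say exactly that $p_t$ and $q_t$ are convex. Set
\[
\ell:=-\frac{u+\hat u}{2\nu}=-\frac{|y|^2}{2}+q-p,\qquad m_t:=\frac{e^{\ell_t}}{\int e^{\ell_t}\dd x}.
\]
Using~\eqref{eq:riccati} and $a_r+r'/r=\hat a_r-r'/r=k$, the chain rule gives
\begin{align*}
-\partial_tu-\nu\Delta u+\tfrac12|\nabla u|^2&\doteq\tfrac{\omega^2}{2}|x|^2-\tfrac\lambda2|y|^2+2\nu\,\bigl(-\partial_tp-k\cL p+k|\nabla p|^2\bigr),\\
\partial_t\hat u-\nu\Delta\hat u+\tfrac12|\nabla\hat u|^2&\doteq\tfrac{\omega^2}{2}|x|^2-\tfrac\lambda2|y|^2-2\nu\,\bigl(\partial_tq-k\cL q-k|\nabla q|^2\bigr),
\end{align*}
where $p$ and $q$ are differentiated in the variables $(t,y)$. Suppose therefore that
\begin{equation}\label{eq:system}
\begin{aligned}
-\partial_tp&\doteq k\,(\cL p-|\nabla p|^2)+c\,(q-p),&\qquad p_T&\doteq q_T+g,\\
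\partial_tq&\doteq k\,(\cL q+|\nabla q|^2)+c\,(p-q),&\qquad q_0&\doteq p_0+f.
\end{aligned}
\end{equation}
Then $m_0=P$, $m_T=Q$, and
\begin{equation}\label{eq:two}
-\partial_tu-\nu\Delta u+\tfrac12|\nabla u|^2\;\doteq\;\lambda\ell+\tfrac{\omega^2}{2}|x|^2\;\doteq\;\partial_t\hat u-\nu\Delta\hat u+\tfrac12|\nabla\hat u|^2.
\end{equation}
In~\eqref{eq:system}, each unknown enters the equation and the boundary condition of the other with a positive sign. This is what allows convexity to be passed back and forth.

\medskip
\noindent\textbf{A convex fixed point.} Let $L>0$ be a Lipschitz constant for $f$ and $g$. Put
\[
\gamma=\eta_0+(1-\eta_0)\,\theta\in(\theta,1),\qquad M=\frac{2L}{1-\gamma},\qquad R=M+L.
\]
Let $N$ be the constant in Lemma~\ref{lem:hj} for data with $F_t(0)=0$ and $|G(0)|\le|f(0)|+|g(0)|$, chosen to serve for both $k$ and its time reversal. Let $\cK$ be the set of functions $\bar q$ on $[0,T]\times\R^d$ such that each $\bar q_t$ is convex and $M$-Lipschitz, $\bar q_t(0)=0$, and
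\[
|\bar q_t(y)-\bar q_s(y)|\le2N\,(1+|y|)\,|t-s|^{1/2}.
\]
This set is nonempty, convex, and compact for locally uniform convergence.

Given $\bar q\in\cK$, let $p$ be the solution from Lemma~\ref{lem:hj} with $\sigma=-1$, $F=\bar q$ and $G=\bar q_T+g$. Set $\bar p_t=p_t-p_t(0)$. Each $\bar p_t$ is convex, and
\[
\Lip\bar p_t\le M+L,\qquad \Lip\bar p_0\le\gamma M+L.
\]
Next apply Lemma~\ref{lem:hj} in reversed time with $\sigma=1$, source $\bar p$, and initial value $\bar p_0+f$. The solution $q$ is convex in $y$, and
\[
\Lip q_t\le\max\{\gamma M+2L,\;\theta(M+L)\}=M.
\]
By items~3 and~4 of the lemma, $\bar q\mapsto q-q(\cdot,0)$ is a continuous map from $\cK$ to itself. The Schauder--Tychonoff theorem provides a fixed point. At the fixed point, $\bar q\doteq q$ and $\bar p\doteq p$. Hence $(p,q)$ solves~\eqref{eq:system}, and both functions are convex and uniformly Lipschitz in $y$.

\medskip
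\noindent\textbf{Optimality.} Let $\psi=\frac12(\hat u-u)$ and $v=\nabla\psi$, so that $u=-\psi-\nu\ell$ and $\hat u=\psi-\nu\ell$. The difference and the sum of the two equations in~\eqref{eq:two} are
\begin{align}
\partial_t\ell+\dv v+v\cdot\nabla\ell&\doteq0,\label{eq:ce}\\
\partial_t\psi+\tfrac12|v|^2+\nu^2\Delta\ell+\tfrac{\nu^2}{2}|\nabla\ell|^2&\doteq\lambda\log m+\tfrac{\omega^2}{2}|x|^2.\label{eq:bernoulli}
\end{align}
Uniformly in $t$, the fields $v$ and $\nabla\ell$ grow at most linearly, and $e^\ell$ has Gaussian decay. By~\eqref{eq:ce}, a time-dependent multiple of $e^\ell$ solves the continuity equation with velocity $v$. Its mass is therefore constant, so it is a constant multiple of $m$. Thus $(m,v)$ is admissible, and it has finite action.

Let $(\mu,w)$ be any admissible pair of finite action. Test its continuity equation against $\psi$, substitute~\eqref{eq:bernoulli}, and integrate $\Delta\ell$ by parts. With a constant $C$ independent of $(\mu,w)$, this gives
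\[
C=\int_0^T\!\!\int\Bigl(v\cdot w-\tfrac12|v|^2+\nu^2\,\nabla\ell\cdot\nabla\log\mu-\tfrac{\nu^2}{2}|\nabla\ell|^2+\lambda\log m+\tfrac{\omega^2}{2}|x|^2\Bigr)\dd\mu_t\dd t.
\]
To justify the computation, perform it on $[\delta,T-\delta]$ with the test function $\psi\,\chi(x/n)$, where $\chi$ is a smooth cutoff. After the integration by parts, no second derivatives remain. We can let $n\to\infty$ and then $\delta\searrow0$, because $\psi$ is continuous with quadratic growth, $\mu_t$ is continuous in $W_2$, and $w$ and $\nabla\log\mu$ are square integrable. Subtracting from~\eqref{eq:action},
\[
\cA_\nu(\mu,w)=C+\int_0^T\!\!\int\Bigl(\tfrac12|w-v|^2+\tfrac{\nu^2}{2}\bigl|\nabla\log\tfrac{\mu}{m}\bigr|^2+\lambda\log\tfrac{\mu}{m}\Bigr)\dd\mu_t\dd t\;\ge\;C.
\]
Equality holds for $(m,v)$, which is therefore the minimizer. The functions~\eqref{eq:ansatz} satisfy~\eqref{eq:value} and~\eqref{eq:main}. After a function of time is added to $u$, the first equation in~\eqref{eq:two} and the continuity equation become~\eqref{eq:mfg}.
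\end{proof}

The constants $c$ and $M$ in this proof blow up as $\nu\searrow0$, but they do not appear in~\eqref{eq:main}. We can therefore pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1.} The functions $f=\frac{\beta_V}{2}|\cdot|^2-V$ and $g=W-\frac{\alpha_W}{2}|\cdot|^2$ are convex and lower semicontinuous. For large $j$, the functions
\[
f_j(x)=\inf_h\,\{f(x-h)+j|h|\},\qquad g_j(x)=\inf_h\,\{g(x-h)+j|h|\}
\]
are finite, convex and Lipschitz, and they increase to $f$ and $g$. Define
\[
P_j\propto e^{f_j-\beta_V|\cdot|^2/2},\qquad Q_j\propto e^{-g_j-\alpha_W|\cdot|^2/2},\qquad \nu_j=\nu+1/j.
\]
Before normalization, the first sequence is dominated by $P$, and the second by its own first term. Hence $P_j\to P$ and $Q_j\to Q$ by~(ii). Proposition~\ref{prop:regular} applies to $(P_j,Q_j,\nu_j)$, and the corresponding profiles converge to $r$ in $C^1$ by Lemma~\ref{lem:profile}. Lemma~\ref{lem:stability} now yields~\eqref{eq:main}.

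\medskip
\noindent\textbf{Part 2.} The additional hypotheses are upper bounds on $\nabla^2f$ and $\nabla^2g$. Such bounds are preserved by infima of translates, so $P_j$ and $Q_j$ satisfy the same hypotheses. Apply Part~1 to the time-reversed problem from $Q_j$ to $P_j$, and let $\tilde r_j$ be the profile $\tilde r$ for the viscosity $\nu_j$. For almost every $t$, we find that $\nabla u^j_t$ agrees $m^j_t$-a.e.\ with the gradient of a function whose Hessian is at most $a_{\tilde r_j}(t)I$.

Since $m^j_t>0$, the inequality
\[
\langle\nabla u^j_t(x)-\nabla u^j_t(x'),\,x-x'\rangle\le a_{\tilde r_j}(t)\,|x-x'|^2
\]
holds on a dense set, and by continuity it holds everywhere. In the same way, $\nabla^2\hat u^j_t\succeq\hat a_{\tilde r_j}(t)I$. Thus $u^j_t$ and $\hat u^j_t$ obey two-sided bounds, and Lemma~\ref{lem:stability} concludes the proof.
\end{proof}

We now deduce the analogue of Theorem~\ref{thm:caf}. The superposition principle~\cite[Theorem~8.2.1]{AGS08} states that, for an admissible pair $(m,v)$, there is a random absolutely continuous path $X$ with $X_t\sim m_t$ for all $t$ and $\dot X_t=v_t(X_t)$ for almost every $t$.

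\begin{corollary}[Contraction]\label{cor:flow}
Under the hypotheses of Part~1 of Theorem~\ref{thm:main}, let $X$ be such a path for the minimizer. Then $X_t=\Phi_t(X_0)$ almost surely, for maps $\Phi_t:\R^d\to\R^d$ with $\Lip\Phi_t\le r(t)/r(0)$. In particular, $\Phi_T$ pushes $P$ forward to $Q$ and is $\sqrt{\beta_V/\alpha_W}$-Lipschitz.
\end{corollary}

\begin{proof}
Let $X'$ be an independent copy of $X$. Since $v=\frac12\nabla(\hat u-u)$, the bounds~\eqref{eq:main} imply that, for almost every $t$, almost surely
\[
\langle\dot X_t-\dot X'_t,\,X_t-X'_t\rangle\le\frac{r'(t)}{r(t)}\,|X_t-X'_t|^2.
\]
By Fubini's theorem and Gr\"onwall's lemma, almost surely $|X_t-X'_t|\le\frac{r(t)}{r(0)}|X_0-X'_0|$ for all $t$. This is a closed condition on pairs of continuous paths, so it holds for any two paths in the support of the law of $X$. It defines $\Phi_t$ as a Lipschitz map on a set of full $P$-measure. That set is dense because $P>0$, and $\Phi_t$ extends by continuity.
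\end{proof}

\begin{remark}
If $P$ satisfies a Poincar\'e or logarithmic Sobolev inequality with constant $C$, then by Corollary~\ref{cor:flow} the population $m_t$ satisfies it with constant $C\beta_Vr(t)^2$. Gaussian marginals show that this constant cannot be improved.
\end{remark}

Theorem~\ref{thm:main} also reduces the long-time behavior of the Hessian to that of the profiles.

\begin{corollary}[Turnpike]\label{cor:turnpike}
Under the hypotheses of Part~2 of Theorem~\ref{thm:main}, let $\omega>0$, $\nu\le1$ and $T\ge1$. Let $\bar r>0$ solve $\omega^2\bar r^4=\lambda\bar r^2+\nu^2$. Then, for almost every $t$,
\[
\operatorname*{ess\,sup}_{x\in\R^d}\;\bigl\|\nabla^2u_t(x)-\nu\bar r^{-2}I\bigr\|_{\rm op}\le C\,\bigl(e^{-\omega t}+e^{-\omega(T-t)}\bigr),
\]
where $C$ depends only on $\lambda,\omega,\alpha_V,\beta_V,\alpha_W,\beta_W$.
\end{corollary}

\begin{proof}
At an interior minimum of $r$, equation~\eqref{eq:profile} forces $r\ge\bar r$. Hence $r\ge\min\{r_0,r_T,\bar r\}$ on $[0,T]$. The right side of~\eqref{eq:profile} is decreasing in $r$, so $z=r-\bar r$ satisfies $z''=h(t)z$ with $\omega^2\le h\le C$. The maximum principle gives
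\[
|z(t)|\le|z(0)|\,e^{-\omega t}+|z(T)|\,e^{-\omega(T-t)}.
\]
Up to a constant, the same bound holds for $z''$, and then for $z'$ by interpolation on intervals of length one. It therefore holds for $a_r-\nu\bar r^{-2}$. The same argument applies to $\tilde r$, and Part~2 of Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{A generalization to log-concave marginals}\label{sec:logconcave}

The bound $r'/r\le\kappa$ in Lemma~\ref{lem:profile} does not involve the endpoints of the profile. This allows us to send $\beta_V$ to infinity and $\alpha_W$ to zero. Recall that $\kappa(t)=1/t$ in the absence of confinement.

\begin{theorem}\label{thm:logconcave}
Suppose that $Q$ is log-concave.
\begin{enumerate}
\item For any $P$ and almost every $t$, there is a value function with $\nabla^2u_t\succeq-\kappa(t)\,I$.
\item If $P$ is log-concave as well, then for almost every $t$ there is a value function $u_t\in C^{1,1}(\R^d)$ with
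\[
-\kappa(t)\,I\preceq\nabla^2u_t\preceq\kappa(T-t)\,I.
\]
\end{enumerate}
Both bounds are optimal for every choice of $d$, $\lambda$, $\nu$, $\omega$ and $T$.
\end{theorem}

\begin{proof}
For the first part, take $P_j=e^{\Delta/j}P$ and $Q_j\propto e^{-|\cdot|^2/j}\,Q$. Then $P_j\to P$ and $Q_j\to Q$ by~(i) and~(ii). The Hessian of $-\log P_j$ is $\frac j2I$ minus a multiple of a covariance matrix, so it is at most $\frac j2I$. The Hessian of $-\log Q_j$ is at least $\frac2jI$. Theorem~\ref{thm:main} and Lemma~\ref{lem:profile} give value functions with $\nabla^2u^j_t\succeq-\kappa(t)I$, and we conclude by Lemma~\ref{lem:stability}.

For the second part, take
\[
P_j\propto e^{-\varepsilon_j|\cdot|^2/2}\,e^{\Delta/j}P,\qquad Q_j\propto e^{-\varepsilon_j|\cdot|^2/2}\,e^{\Delta/j}Q,
\]
where $\varepsilon_j\searrow0$ so quickly that $P_j\to P$ and $Q_j\to Q$. Convolution with a Gaussian preserves log-concavity, so the Hessians of $-\log P_j$ and $-\log Q_j$ lie between $\varepsilon_jI$ and $(\varepsilon_j+j/2)I$. Part~2 of Theorem~\ref{thm:main} and Lemma~\ref{lem:profile} give
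\[
-\kappa(t)\,I\preceq\nabla^2u^j_t\preceq\Bigl(\frac{\nu}{\tilde r_j(t)^2}+\kappa(T-t)\Bigr)I,\qquad \tilde r_j(t)\ge\frac{\sh(T-t)}{\sh(T)}\,\varepsilon_j^{-1/2}.
\]
Thus $\tilde r_j(t)\to\infty$ for every $t<T$, and Lemma~\ref{lem:stability} applies again. Optimality is shown in Appendix~\ref{app:gaussian}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:logconcave} applies to the uniform measures on any two convex bodies in $\R^d$. These densities are discontinuous and compactly supported, so they fall outside the classical theory of~\cite{Por23,BP24,CMP24}. The optimal feedback is nevertheless Lipschitz at almost every intermediate time, with a constant that does not depend on the bodies, the dimension, the congestion strength or the viscosity.
\end{remark}

\section{Discussion}

We have shown that Gaussian solutions are extremal for the second derivatives of the value function in mean field planning with logarithmic coupling. The proof rests on the identity $\lambda\log m\doteq-\frac{\lambda}{2\nu}(u+\hat u)$, which makes the coupling linear in the two value functions and leads to the cooperative system~\eqref{eq:system}.

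This structure is special to the logarithm, the quadratic Hamiltonian and harmonic confinement, and we make no claim beyond that setting. We expect the argument to adapt to games with a convex terminal cost and to anisotropic curvature bounds, but we have not carried this out.

\begin{thebibliography}{GMST19}

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, second edition, 2008.

\bibitem[BP24]{BP24} G.~Bocchi and A.~Porretta. Entropy-minimizing dynamical transport on Riemannian manifolds. arXiv:2401.01953, 2024.

\bibitem[Bor00]{Bor00} C.~Borell. Diffusion equations and geometric inequalities. \emph{Potential Anal.}, 12:49--71, 2000.

\bibitem[Caf00]{Caf00} L.~A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 214:547--563, 2000.

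\bibitem[CMP24]{CMP24} P.~Cardaliaguet, S.~Mu\~noz, and A.~Porretta. Free boundary regularity and support propagation in mean field games and optimal transport. \emph{J. Math. Pures Appl.}, 2024. arXiv:2308.00314.

\bibitem[CP23]{CP23} S.~Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.}, 361:1471--1482, 2023.

\bibitem[Con24]{Con24} G.~Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related Fields}, 189, 2024.

\bibitem[FGP20]{FGP20} M.~Fathi, N.~Gozlan, and M.~Prod'homme. A proof of the Caffarelli contraction theorem via entropic regularization. \emph{Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem[GLR17]{GLR17} I.~Gentil, C.~L\'eonard, and L.~Ripani. About the analogy between optimal transport and minimal entropy. \emph{Ann. Fac. Sci. Toulouse Math.}, 26, 2017.

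\bibitem[GP15]{GP15} D.~A. Gomes and E.~Pimentel. Time-dependent mean-field games with logarithmic nonlinearities. \emph{SIAM J. Math. Anal.}, 47, 2015.

\bibitem[GS25]{GS25} N.~Gozlan and M.~Sylvestre. Global regularity estimates for optimal transport via entropic regularisation. arXiv:2501.11382, 2025.

\bibitem[GMST19]{GMST19} P.~J. Graber, A.~R. M\'esz\'aros, F.~J. Silva, and D.~Tonon. The planning problem in mean field games as regularized mass transport. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

\bibitem[Gu\'e09]{Gue09} O.~Gu\'eant. A reference case for mean field games models. \emph{J. Math. Pures Appl.}, 92:276--294, 2009.

\bibitem[Gu\'e12]{Gue12} O.~Gu\'eant. Mean field games equations with quadratic Hamiltonian: a specific approach. \emph{Math. Models Methods Appl. Sci.}, 22, 2012.

\bibitem[LL07]{LL07} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

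\bibitem[Lie96]{Lie96} G.~M. Lieberman. \emph{Second order parabolic differential equations}. World Scientific, 1996.

\bibitem[Lio]{Lions} P.-L. Lions. Lectures on mean field games at the Coll\`ege de France.

\bibitem[Mu\~n22]{Mun22} S.~Mu\~noz. Classical and weak solutions to local first-order mean field games through elliptic regularity. \emph{Ann. Inst. H. Poincar\'e C}, 39, 2022.

\bibitem[OPS19]{OPS19} C.~Orrieri, A.~Porretta, and G.~Savar\'e. A variational approach to the mean field planning problem. \emph{J. Funct. Anal.}, 277, 2019.

\bibitem[Por14]{Por14} A.~Porretta. On the planning problem for the mean field games system. \emph{Dyn. Games Appl.}, 4:231--256, 2014.

\bibitem[Por23]{Por23} A.~Porretta. Regularizing effects of the entropy functional in optimal transport and planning problems. \emph{J. Funct. Anal.}, 284, 2023. arXiv:2203.04856.

\bibitem[Roc70]{Roc70} R.~T. Rockafellar. \emph{Convex analysis}. Princeton University Press, 1970.

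\bibitem[ROL$^+$20]{Rut20} L.~Ruthotto, S.~J. Osher, W.~Li, L.~Nurbekyan, and S.~W. Fung. A machine learning framework for solving high-dimensional mean field game and mean field control problems. \emph{Proc. Natl. Acad. Sci. USA}, 117, 2020.

\bibitem[She23]{She23} Y.~Shenfeld. Matrix displacement convexity along density flows. arXiv:2307.13618, 2023.

\end{thebibliography}

\appendix

\section{Proof of the stability lemma}\label{app:stability}

The action is convex in $(m,vm)$, and the entropy is strictly convex. Two minimizers therefore have the same $m$, and then the same $v$. Let $\mathcal C_j$ and $\mathcal C$ be the infima for the data $(P_j,Q_j,\nu_j)$ and $(P,Q,\nu)$.

\medskip
\noindent\textbf{Upper bound.} We claim that $\limsup_j\mathcal C_j\le\mathcal C<\infty$. Let $(\mu,w)$ be admissible for $(P,Q)$, and let $\delta>0$ be small. Every measure of the form $e^{\delta\Delta}\rho$ satisfies
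\begin{equation}\label{eq:smooth}
\cI(e^{\delta\Delta}\rho)\le\frac{d}{2\delta},\qquad \cH(e^{\delta\Delta}\rho)\le-\frac d2\log(4\pi e\delta).
\end{equation}
By Jensen's inequality, applying $e^{\delta\Delta}$ to a curve and to its momentum does not increase its kinetic energy, Fisher information or entropy. It adds $2d\delta$ to the second moments. We join $P_j$ to $Q_j$ in five pieces.
\begin{itemize}
\item Run the heat flow from $P_j$ for time $\delta$. By de Bruijn's identity, the cost is at most $\frac12(1+\nu_j^2)\,(\cH(P_j)-\cH(e^{\delta\Delta}P_j))+O(\delta)$. Its limit superior in $j$ is at most $\frac12(1+\nu^2)\,(\cH(P)-\cH(e^{\delta\Delta}P))+O(\delta)$, which vanishes as $\delta\searrow0$.
\item Apply $e^{\delta\Delta}$ to the $W_2$-geodesic from $P_j$ to $P$, and traverse the result in time $\delta^2$. By~\eqref{eq:smooth}, the cost is at most $W_2^2(P_j,P)/(2\delta^2)+O(\delta)$.
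\item Follow $e^{\delta\Delta}\mu$, rescaled to an interval of length $T-2\delta-2\delta^2$. If $(\mu,w)$ has finite action, the limit superior in $j$ of the cost is at most $\cA_\nu(\mu,w)+O(\delta)$. Here~\eqref{eq:smooth} lets us replace $\nu_j$ by $\nu$.
\item The last two pieces mirror the first two and end at $Q_j$.
\end{itemize}
Letting $j\to\infty$ and then $\delta\searrow0$ gives $\limsup_j\mathcal C_j\le\mathcal C$. The same construction, with constant data, a fixed $\delta$ and a geodesic $\mu$, has finite cost by~\eqref{eq:smooth}. Hence $\mathcal C<\infty$.

\medskip
\noindent\textbf{Compactness.} Let $(m^j,v^j)$ be admissible for the $j$th problem, with action at most $\mathcal C_j+1/j$. Let $X^j$ be given by the superposition principle, and put $Z^j_t=\nu_j\nabla\log m^j_t(X^j_t)$. Write $\|\cdot\|$ for the norm of $L^2(\dd t\otimes\mathbb P)$. We have
\[
\cH(m^j_t)\ge-\E|X^j_t|-C_d\ge-C\,(1+\|\dot X^j\|).
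\]
It follows that $\|\dot X^j\|$, $\|Z^j\|$ and $\sup_t\E|X^j_t|^2$ are bounded, and that the laws of the $X^j$ are tight in $C([0,T];\R^d)$. By Skorokhod's theorem, we may pass to a subsequence and a common probability space on which $X^j\to X$ uniformly almost surely. Passing to a further subsequence, $\dot X^j\rightharpoonup\dot X$ and $Z^j\rightharpoonup Z$ weakly in $L^2$.

Let $m_t$ be the law of $X_t$, and define $v$ by $v_t(X_t)=\E[\dot X_t\mid X_t]$. Then $(m,v)$ is admissible for $(P,Q)$. For a smooth compactly supported vector field $\varphi$, we can pass to the limit in
\[
\E\int_0^TZ^j_t\cdot\varphi_t(X^j_t)\dd t=-\nu_j\,\E\int_0^T\dv\varphi_t(X^j_t)\dd t.
\]
This shows that $\E[Z_t\mid X_t]=\nu\nabla\log m_t(X_t)$ for almost every $t$.

Let $\mathcal R(m)$ be the sum of the confinement and entropy terms in~\eqref{eq:action}. Entropy is lower semicontinuous under weak convergence with bounded second moments, so Fatou's lemma gives $\mathcal R(m)\le\liminf_j\mathcal R(m^j)$. Therefore
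\[
\mathcal C\le\cA_\nu(m,v)\le\tfrac12\|\dot X\|^2+\tfrac12\|Z\|^2+\mathcal R(m)\le\liminf_j\cA_{\nu_j}(m^j,v^j)\le\limsup_j\cA_{\nu_j}(m^j,v^j)\le\mathcal C.
\]
All of these are equalities. In particular $(m,v)$ is the minimizer, and the case of constant data proves existence.

Equality in Jensen's inequality gives $\dot X_t=v_t(X_t)$ and $Z_t=\nu\nabla\log m_t(X_t)$. Also, the norms of $(\dot X^j,Z^j)$ converge to the norm of the weak limit, so the convergence is strong. Along one more subsequence, for almost every $t$ we have almost surely
\begin{equation}\label{eq:as}
X^j_t\to X_t,\qquad v^j_t(X^j_t)\to v_t(X_t),\qquad \nu_j\nabla\log m^j_t(X^j_t)\to\nu\nabla\log m_t(X_t).
\end{equation}

\medskip
\noindent\textbf{Hessian bounds.} Now take $(m^j,v^j)$ to be the minimizers. Fix a time $t$ at which~\eqref{eq:as} and all the assumed bounds hold, and at which $m_t$ has a density. Almost every $t$ qualifies. The functions $\phi_j=u^j_t-\frac12A_j(t)|\cdot|^2$ are convex. By~\eqref{eq:value} and~\eqref{eq:as}, on an event of probability one,
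\[
\bigl(X^j_t,\nabla\phi_j(X^j_t)\bigr)\to\bigl(X_t,\xi(X_t)\bigr),\qquad \xi(x):=-v_t(x)-\nu\nabla\log m_t(x)-A(t)\,x.
\]
Cyclic monotonicity passes to these limits. By Rockafellar's theorem~\cite[Theorem~24.8]{Roc70}, a cyclically monotone set lies in the subdifferential of a proper lower semicontinuous convex function. So there is such a function $\phi$ with $\xi(X_t)\in\partial\phi(X_t)$ almost surely. Since $m_t$ has a density, $\xi=\nabla\phi$ holds $m_t$-a.e.

If $B(t)<\infty$, we choose $\phi$ differently. For large $j$, the gradients $\nabla\phi_j$ are equi-Lipschitz, and they are bounded along a convergent sequence of points. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $\nabla\phi$ with $0\preceq\nabla^2\phi\preceq(B(t)-A(t))I$. Again $\xi=\nabla\phi$ holds $m_t$-a.e.

In either case, $u_t=\phi+\frac12A(t)|\cdot|^2$ is the required value function. The proof for $-\hat u$ is identical. \qed

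\section{Solvability of the Hamilton--Jacobi equation}\label{app:hj}

We complete the proof of Lemma~\ref{lem:hj}. Replacing $(\phi,F,G)$ by $(\sigma\phi,\sigma F,\sigma G)$, we may assume that $\sigma=1$. Let
\[
h(\xi)=\max_{|z|\le R}\,\bigl(2z\cdot\xi-|z|^2\bigr).
\]
This function is $2R$-Lipschitz, and it equals $|\xi|^2$ for $|\xi|\le R$. Let $\mathsf P_{t,s}=\exp((\int_t^sk)\,\cL)$. Mehler's formula gives
\[
\|\nabla\mathsf P_{t,s}\varphi\|_\infty\le\min\bigl\{\Lip\varphi,\;C\,(s-t)^{-1/2}\|\varphi\|_\infty\bigr\}.
\]
For a bounded Borel vector field $\xi$ on $[0,T)\times\R^d$, put
\begin{equation}\label{eq:duhamel}
\phi_t=e^{-c(T-t)}\,\mathsf P_{t,T}G+\int_t^Te^{-c(s-t)}\,\mathsf P_{t,s}\bigl(cF_s+k(s)\,h(\xi_s)\bigr)\dd s.
\end{equation}
For large $K$, the map $\xi\mapsto\nabla\phi$ is a contraction in the norm $\sup_te^{-K(T-t)}\|\xi_t\|_\infty$. Its fixed point gives a continuous distributional solution $\phi$, with bounded gradient, of~\eqref{eq:hj} with $h(\nabla\phi)$ in place of $|\nabla\phi|^2$.

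The function $\partial_t\phi+k\Delta\phi$ is locally bounded, so interior $L^p$ estimates show that $\nabla\phi$ is locally H\"older continuous. Interior Schauder estimates then give $\phi\in C^{1,2}$ for $t<T$; see~\cite{Lie96}. To include $t=0$, extend the data to slightly negative times.

Now apply It\^o's formula to $e^{-c(s-t)}\phi_s(Y_s)$. It shows that the expectation in~\eqref{eq:control} is at most $\phi_t(y)$ for every control. Equality holds for the feedback control obtained by projecting $\nabla\phi_s(Y_s)$ onto the ball of radius $R$; this feedback is bounded, and locally Lipschitz for $s<T$. Hence $\phi$ is the function defined by~\eqref{eq:control}. By item~2 of the lemma, $|\nabla\phi|\le R$, so $\phi$ solves~\eqref{eq:hj} itself.

Finally, \eqref{eq:duhamel} gives $|\phi_t(y)|\le C(1+|y|)$. For $t<s$, the same formula with $(s,\phi_s)$ in place of $(T,G)$, together with
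\[
|\mathsf P_{t,s}\phi_s(y)-\phi_s(y)|\le CR\,(1+|y|)\,(s-t)^{1/2},
\]
proves item~4. \qed

\section{Gaussian case}\label{app:gaussian}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The function $\Lambda(r)=\lambda/r+\nu^2/r^3$ is positive and strictly decreasing. Let $\underline r$ be the claimed lower bound, which solves $\underline r''=\omega^2\underline r$ with the given boundary values. Let $\mathsf G$ be the Dirichlet Green operator of $-\partial_t^2+\omega^2$, which preserves positivity. Positive solutions of~\eqref{eq:profile} are the fixed points of $r\mapsto\underline r+\mathsf G\Lambda(r)$, so they satisfy $r\ge\underline r$. This map sends $\{r\in C[0,T]:r\ge\underline r\}$ continuously into a compact subset of itself, and Schauder's theorem gives existence.

At a positive maximum of the difference of two solutions, the equation would force a positive second derivative. This gives uniqueness. For bounded $\nu$ the solutions are bounded in $C^2$, so uniqueness implies continuous dependence in $C^1$.

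Since $(r\sh'-r'\sh)'=\Lambda(r)\sh$ and $\kappa=\sh'/\sh$, we have
\begin{equation}\label{eq:wronskian}
r(t)\,\sh(t)\,\Bigl(\kappa(t)-\frac{r'(t)}{r(t)}\Bigr)=r_0+\int_0^t\Lambda(r(s))\,\sh(s)\dd s.
\end{equation}
The right side is positive, which gives the upper bound on $r'/r$. The lower bound follows by reversing time.
\end{proof}

It remains to check that Theorem~\ref{thm:logconcave} is optimal. Take $P=\mathcal N(0,I)$ and $Q=\mathcal N(0,n^2I)$ with $n\ge1$. By Part~2 of Theorem~\ref{thm:main}, $\nabla^2u_t=a_r(t)I$, where $r$ is the profile from $1$ to $n$. By Lemma~\ref{lem:profile}, $r$ is bounded away from zero uniformly in $n$. Hence the right side of~\eqref{eq:wronskian} stays bounded, while $r(t)\to\infty$ for every $t>0$ as $n\to\infty$. It follows that $a_r(t)\to-\kappa(t)$. Exchanging $P$ and $Q$ gives in the same way $a_r(t)\to\kappa(T-t)$. Neither bound can therefore be improved.

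\end{document}
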